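\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\title{Prescribing the multiplicities of Dirac eigenvalues\\ in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\textsc{Abstract.---}
We show that in every conformal class on a closed spin manifold of dimension
$n\geq3$, the first nonzero eigenvalues of the Dirac operator can be given
arbitrary multiplicities. In particular, the conformal class does not bound the
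multiplicity of the first positive eigenvalue. The values of the first $N$
positive and negative eigenvalues can be prescribed as well, provided that the
ratios of their moduli are close enough to~$1$, in terms of $n$ and $N$ only.

\medskip
Keywords: Dirac operator, multiplicity of eigenvalues, conformal geometry.
}

\section{Introduction}
Let $(M^n,g)$ be a closed Riemannian spin manifold. Its Dirac operator $D_g$
has discrete real spectrum, and we write its nonzero eigenvalues as
\[
\ldots\leq-\lambda_2^-(g)\leq-\lambda_1^-(g)<0<\lambda_1^+(g)\leq
\lambda_2^+(g)\leq\ldots
\]
Two constraints come from linear algebra. If $n\equiv2,3,4\pmod 8$, the
eigenspaces are quaternionic vector spaces. As in \cite{da05}, we count
multiplicities over $\mathbb H$ in these dimensions and over $\mathbb C$ in the
others. If $n\not\equiv3\pmod4$, the spectrum is symmetric, so that
$\lambda_k^-=\lambda_k^+$.

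The Dirac operator is conformally covariant, and its spectrum has been much
studied within a conformal class. The dimension of the kernel is a conformal
invariant \cite{hi74}. At fixed volume, $\lambda_1^+$ is bounded away from zero
(\cite{lo86}, \cite{am03}) but is not bounded above \cite{aj11}. For nonzero
eigenvalues, the known results on multiplicities concern mostly generic metrics
(\cite{da03}, \cite{ca14}) or metrics with many symmetries. The aim of this
paper is to determine which multiplicities occur at the bottom of the spectrum
in a given conformal class. In dimension at least~3, all of them do.

\begin{theo}\label{intro:th}
For all $n\geq3$ and $N\geq1$ there is a number $\delta=\delta(n,N)>0$ with the
following property. Let $(M^n,g)$ be a closed Riemannian spin manifold, and let
\[
0<a_1^+\leq\ldots\leq a_N^+,\qquad 0<a_1^-\leq\ldots\leq a_N^-
\]
satisfy $\max(a_N^+,a_N^-)<(1+\delta)\min(a_1^+,a_1^-)$. If
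$n\not\equiv3\pmod4$, assume that $a_k^-=a_k^+$ for all $k$. Then there is a
smooth metric $\tilde g$ conformal to $g$ such that
\[
\lambda_k^\pm(\tilde g)=a_k^\pm\quad(1\leq k\leq N),\qquad
\lambda_{N+1}^\pm(\tilde g)>\max(a_N^+,a_N^-).
\]
The conformal factor can be taken constant outside any given nonempty open set.
\end{theo}

\begin{cor}\label{intro:cor}
Let $m_1,\ldots,m_k$ be positive integers. Every conformal class on a closed
spin manifold of dimension $n\geq3$ contains a metric whose first $k$ distinct
positive Dirac eigenvalues have multiplicities exactly $m_1,\ldots,m_k$.
\end{cor}

\begin{remark}
Eigenvalues with multiplicities were prescribed by Y.~Colin de Verdi\`ere for
the Laplacian on functions (\cite{cdv86}, \cite{cdv87}) and by P.~Jammes for
differential forms \cite{ja11}. For the Dirac operator, M.~Dahl \cite{da05}
prescribed finitely many \emph{simple} nonzero eigenvalues and conjectured that
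multiplicities can be prescribed too. N.~Nowaczyk \cite{no16} then obtained, in
dimensions $n\equiv0,6,7\pmod8$, metrics with at least one multiple eigenvalue.
Both works rely on surgery and do not preserve the conformal class.
Corollary~\ref{intro:cor} gives the multiplicities of nonzero eigenvalues
predicted by Dahl, and gives them in every conformal class.
\end{remark}

\begin{remark}
Dahl's conjecture also concerns the kernel and lists of eigenvalues with
arbitrary ratios. We make no claim about these. The kernel cannot be changed
conformally, and our constant $\delta$ is small and is not made explicit. By
\cite{lo86} and \cite{am03}, the volume cannot be prescribed freely together
with the eigenvalues.
\end{remark}

We follow the scheme of Colin de Verdi\`ere (\cite{cdv86}, \cite{cdv88}): find a
finite-dimensional model in which the multiplicities are stable, approximate it
by metrics, and conclude by a fixed point argument. Our metrics consist of
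finitely many small, almost round bubbles. When the bubbles shrink to the points
of a finite set $X\subset\R^n$, the bottom of the positive spectrum is governed
by a matrix $d-\Gamma_X$. Here $d$ is an arbitrary real diagonal matrix, and
$\Gamma_X$ is the Euclidean Green kernel of the Dirac operator restricted to
pairs of distinct points of $X$.

The difficulty is that the off-diagonal entries of this model, unlike those of a
graph Laplacian, cannot be chosen. We make them adjustable by adding auxiliary
bubbles at the vertices of regular polygons with many sides. For $n\geq3$, the
extremal eigenvectors of such a polygon oscillate at the scale of its sides, so
their field decays exponentially away from it. A polygon tuned close to resonance
then couples two chosen points with any desired strength and sign, and has almost
no effect on the others.

Section~\ref{dirac} collects the properties of the Dirac operator that we need
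and constructs the bubble. Section~\ref{conv} contains the two convergence
theorems that relate metrics to the model. In Section~\ref{presc} we solve the
inverse problem for the model and prove Theorem~\ref{intro:th}.

\section{The Dirac operator}\label{dirac}
We refer to \cite{lm89} and \cite{gi09} for the standard facts recalled below.
From now on $n\geq3$.

\subsection{Clifford algebra and multiplicities}\label{dirac:alg}
Let $\Sigma$ be the complex spinor module of $\R^n$. We treat the positive and
negative eigenvalues together by means of the following convention.
\begin{itemize}
\item If $n\not\equiv3\pmod 4$, let $S=\Sigma$, let $c(v)$ be Clifford
multiplication by $v\in\R^n$, and let $D=D_g$.
\item If $n\equiv3\pmod4$, let $S=\Sigma\oplus\Sigma$, let
$c(v)=(v\,\cdot)\oplus(-v\,\cdot)$, and let $D=D_g\oplus(-D_g)$.
\end{itemize}
In both cases $c(v)^*=-c(v)$, $c(v)^2=-|v|^2$, and $D$ is the Dirac operator of
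the bundle associated with $S$. In the second case, its positive eigenvalues on
the two summands are the $\lambda_k^+$ and the $\lambda_k^-$.

The image of the real Clifford algebra in $\mathrm{End}(\Sigma)$ is a full matrix
algebra $M_l(\K)$, where $\K=\R$ for $n\equiv0,6,7$, $\K=\mathbb C$ for
$n\equiv1,5$, and $\K=\mathbb H$ for $n\equiv2,3,4\pmod8$ (\cite{lm89}, I.4 and
I.5). When $\K\neq\mathbb C$, this image is the commutant of a real or
quaternionic structure $J$. Let $\mathcal A\subset\mathrm{End}(S)$ be the real
algebra generated by the $c(v)$. If $n\equiv3\pmod4$, the volume element acts by
$1$ on one summand of $S$ and by $-1$ on the other, so
$\mathcal A=M_l(\K)\oplus M_l(\K)$. Otherwise $\mathcal A=M_l(\K)$.

The structure $J$ and the splitting of $S$, when present, are parallel on any
spin manifold. We call a complex linear map \emph{admissible} if it commutes with
them. The operator $D$ and multiplication by real functions are admissible. For a
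finite set $P$, the admissible endomorphisms of $S^P$ are the matrices with
entries in $\mathcal A$. The spectrum of a self-adjoint one is therefore an
arbitrary list of $l|P|$ real numbers, and if $n\equiv3\pmod4$ such a list can be
chosen independently on each summand.

\subsection{Conformal changes and the Green kernel}
For a smooth function $\rho>0$, the operator $D$ of the metric $\rho^2g$ is
equivalent, through an admissible unitary map, to
\begin{equation}
D_\rho=\rho^{-1/2}D\rho^{-1/2}
\end{equation}
acting on $L^2(M)$, the space of sections for the metric $g$.

On $\R^n$, the inverse $G$ of $D=\sum_ac(e_a)\partial_a$ is convolution with
$\Gamma/\omega$, where $\omega$ is the volume of $S^{n-1}$ and
\begin{equation}
\Gamma(x)=-\frac{c(x)}{|x|^n}.
\end{equation}
Note that $\Gamma(-x)=\Gamma(x)^*$. For real functions $\chi_1,\chi_2$, the
Hardy--Littlewood--Sobolev inequality gives
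\begin{equation}\label{dirac:hls}
\|\chi_1G\chi_2\|_{L^2\to L^2}\leq C\|\chi_1\|_{L^{2n}}\|\chi_2\|_{L^{2n}},
\end{equation}
and $\chi G\chi$ is compact and self-adjoint for real $\chi\in L^{2n}$.

For a finite set $X\subset\R^n$, we denote by $\Gamma_X$ the self-adjoint
operator on $S^X$ whose block $(x,y)$ is $\Gamma(x-y)$ for $x\neq y$ and $0$ for
$x=y$. If $Y$ is disjoint from $X$, then $\Gamma_{XY}:S^Y\to S^X$ is the
corresponding block of $\Gamma_{X\cup Y}$. An element $d\in\R^X$ acts diagonally
on $S^X$.

\subsection{A bubble with compact support}
\begin{lem}\label{dirac:bubble}
There is a real function $\chi\in C^\infty_c(\R^n)$, supported in the unit ball,
such that the largest eigenvalue of $A_0=\chi G\chi$ is~$1$. Its eigenspace is
the range of an admissible isometry $\iota_0:S\to L^2(\R^n,S)$, and for some real
$\gamma\neq0$,
\begin{equation}\label{dirac:charge}
\int_{\R^n}\chi\,\iota_0\zeta\,dx=\gamma\zeta\qquad\text{for all }\zeta\in S.
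\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal V$ be the real Hilbert space of square integrable functions
$a(r)+b(r)c(x)$, where $r=|x|$ and $a,b$ are real. The map
$\phi\otimes\zeta\mapsto\phi\zeta$ embeds $\mathcal V\otimes_\R S$ isometrically
in $L^2(\R^n,S)$. If $a$ and $b$ have compact support, then
$G\big((a+bc(x))\zeta\big)=(A+Bc(x))\zeta$ with
\begin{equation}\label{dirac:radial}
A(r)=-\int_r^\infty tb(t)\,dt,\qquad B(r)=-r^{-n}\int_0^rt^{n-1}a(t)\,dt.
\end{equation}
Hence, for every radial $\chi\in L^{2n}$, the operator $\chi G\chi$ preserves
$\mathcal V\otimes S$ and its orthogonal complement, and acts on
$\mathcal V\otimes S$ through the first factor only.

Take first $\chi_\infty=(2/(1+r^2))^{1/2}$. By stereographic projection,
$\chi_\infty G\chi_\infty$ is unitarily equivalent to the inverse of $D$ on the
round sphere. Its largest eigenvalue is therefore $2/n$, with complex
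multiplicity $\dim S$, and the eigenvectors are
\[
\chi_\infty(1+r^2)^{-n/2}(1-c(x))\zeta,\qquad\zeta\in S.
\]
So this eigenvalue is simple on $\mathcal V$ and lies strictly above the spectrum
on $(\mathcal V\otimes S)^\perp$. By (\ref{dirac:hls}), the same holds for the
largest eigenvalue $\mu$ of $\chi G\chi$ if $\chi\in C^\infty_c$ is radial and
close to $\chi_\infty$ in $L^{2n}$. Let $\phi\in\mathcal V$ be a unit
eigenvector and set $\iota_0\zeta=\phi\zeta$. Since $c(x)$ is odd,
(\ref{dirac:charge}) holds with $\gamma$ real.

Write $G(\chi\phi\zeta)=(A+Bc(x))\zeta$, so that $\mu\phi=\chi(A+Bc(x))$. By
(\ref{dirac:radial}),
\[
\mu A'=r\chi^2B,\qquad\mu(r^nB)'=-r^{n-1}\chi^2A,
\]
and for large $r$ we have $A=0$ and $B=-\gamma/(\omega r^n)$. If $\gamma$ were
zero, uniqueness for this linear system would give $\phi=0$. Thus $\gamma\neq0$.
A dilation and a multiplication of $\chi$ by a constant give the required
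normalization.
\end{proof}

\section{Spectral convergence theorems}\label{conv}
\subsection{Preliminaries}
Throughout, $T$ is a compact metric space of parameters. Families indexed by $T$
are continuous, and all estimates and limits are in operator norm and uniform on
$T$. For a bounded self-adjoint operator, $H>0$ means that $H$ is bounded below by
a positive constant.

Let $H$ be a self-adjoint $2\times2$ block operator with $H_{22}>0$. Its
\emph{Schur complement} on the first summand is
$H_{11}-H_{12}H_{22}^{-1}H_{21}$. We have $H>0$ if and only if the Schur
complement is positive, and the inverse of the Schur complement is then the first
diagonal block of $H^{-1}$. A Schur complement can be computed by eliminating the
second summand in several stages.

\begin{lem}\label{conv:lem}
Let $L\geq0$ be bounded. Assume that its kernel is the range of an isometry
$\iota$, and that $L>0$ on the orthogonal complement of the kernel. Let $Q_\eps$
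be families of bounded self-adjoint operators tending to $Q$ as $\eps\to0^+$,
with $\iota^*Q\iota>0$. Then $L+\eps Q_\eps>0$ for small $\eps$, and
\[
\eps(L+\eps Q_\eps)^{-1}\longrightarrow\iota(\iota^*Q\iota)^{-1}\iota^*.
\]
\end{lem}

\begin{proof}
Decompose along $\ker L$ and its complement. The second diagonal block is
uniformly positive and the off-diagonal blocks are $O(\eps)$. The Schur
complement is thus $\eps(\iota^*Q\iota+o(1))$. This gives the first block of the
inverse, and the block inversion formula shows that the other three are $O(1)$.
\end{proof}

\subsection{Convergence to a finite set of points}
Our first theorem approximates the matrix $d-\Gamma_X$ by bubbles in $\R^n$. It
is an analogue of the approximation of point interactions by rescaled resonant
potentials \cite{aghh}. By a \emph{family of profiles} we mean a finite linear
combination $\beta_t$ of fixed real functions in $C_c^\infty(\R^n)$, whose
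coefficients are real and continuous in $t\in T$.

\begin{theo}\label{conv:points}
Let $P\subset X\subset\R^n$ be finite, and let $d:T\to\R^X$ be continuous with
$H=d-\Gamma_X>0$. Let $B$ be the Schur complement of $H$ on $S^P$. Given
$\delta'>0$, for every sufficiently small $\eps>0$ there are a family of profiles
$\beta$ and an admissible isometry $\iota:S^P\to L^2(\R^n,S)$ such that
$1-\beta G\beta>0$ and
\[
\big\|\eps(1-\beta G\beta)^{-1}-\iota B^{-1}\iota^*\big\|\leq\delta'.
\]
The isometry $\iota$ is independent of $t$ and its values have compact support.
\end{theo}

\begin{proof}
Set $\ell_x=1$ for $x\in P$ and $\ell_x=\ell$ for $x\in X\setminus P$, and let
$w_x=\ell_x^{(n-1)/2}$. As $\ell\to\infty$, the operator
$(wHw)^{-1}=w^{-1}H^{-1}w^{-1}$ tends to $B^{-1}\oplus0$. Fix $\ell$ so that
their distance is at most $\delta'/2$.

Define $\eta>0$ by $\eps=\gamma^2\eta^{n-1}/\omega$, and put
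\[
\beta=\sum_{x\in X}\tau_x\,(\eta\ell_x)^{-1/2}
\chi\Big(\frac{\cdot-x}{\eta\ell_x}\Big),\qquad
\tau_x=(1+\eps w_x^2d_x)^{-1/2}.
\]
For small $\eps$, the balls of centre $x$ and radius $\eta\ell_x$ are disjoint.
On spinors supported outside them, $\eps(1-\beta G\beta)^{-1}$ equals $\eps$, so
we need only consider spinors supported in their union. Identify the $L^2$ space
of each ball with that of the unit ball by translation and unitary dilation.

Since $\Gamma$ is homogeneous of degree $1-n$, the block $(x,x)$ of
$\beta G\beta$ becomes $\tau_x^2A_0$. For $x\neq y$, the block $(x,y)$ becomes
$\eps\tau_x\tau_y(O_\eps)_{xy}$, where $(O_\eps)_{xy}$ has the kernel
\[
\gamma^{-2}w_xw_y\,\chi(u)\,\Gamma(x-y+\eta\ell_xu-\eta\ell_yv)\,\chi(v).
\]
With $(O_\eps)_{xx}=0$, we obtain
\[
1-\beta G\beta=\tau\big(L+\eps(w^2d-O_\eps)\big)\tau,\qquad
L=\bigoplus_{x\in X}(1-A_0).
\]
The kernel of $L$ is the range of $\iota_X=\bigoplus_X\iota_0$. The kernels
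above converge uniformly, so $O_\eps$ has a limit $O_0$, and
(\ref{dirac:charge}) gives $\iota_X^*O_0\iota_X=w\Gamma_Xw$. Since $\tau\to1$,
Lemma~\ref{conv:lem} shows that $1-\beta G\beta>0$ for small $\eps$ and that
\[
\eps(1-\beta G\beta)^{-1}\longrightarrow\iota_X(wHw)^{-1}\iota_X^*.
\]
We take for $\iota$ the restriction of $\iota_X$ to $S^P$, transported back to
the small balls.
\end{proof}

\subsection{Concentration at a point of the manifold}
We now place a family of profiles $\beta$ in a small ball of $(M,g)$. Suppose
that the profiles are supported in a ball $\Omega\subset\R^n$ centred at~$0$.
Choose normal coordinates at a point of $M$, and let $\kappa$ be half of the
smallest positive eigenvalue of $D$. For small $s>0$, define on $M$
\begin{equation}\label{conv:rho}
\beta_s(x)=s^{-1/2}\beta(x/s),\qquad\rho=\kappa+\beta_s^2,
\end{equation}
where $\beta_s$ is extended by zero. The function $\rho$ is smooth and positive.
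No assumption is made on the kernel of $D$.

\begin{theo}\label{conv:manifold}
Assume that $1-\beta G\beta>0$ on $L^2(\Omega,S)$. For all sufficiently small
$s$, the following holds.
\begin{enumerate}
\item The operator $D_\rho$ has no eigenvalue in $(0,1]$.
\item There is a continuous family $\mathcal R$ of operators on
$L^2(M)\oplus L^2(M)$, each equivalent to $(D_\rho-1)^{-1}\oplus0$ through an
admissible unitary map. There is also an admissible isometry $I$ from
$L^2(\Omega,S)$ into this space, independent of $t$, such that
\[
\big\|\mathcal R-I(1-\beta G\beta)^{-1}I^*\big\|\leq2.
\]
\end{enumerate}
\end{theo}

\begin{proof}
We use the Birman--Schwinger operator $A_s=\beta_sK\beta_s$, where
$K=(D-\kappa)^{-1}$. The choice of $\kappa$ gives $\|\kappa K\|\leq1$.

\emph{Step 1.} Trivialize the bundle by radial parallel transport, and absorb the
square root of the volume density into the sections. Composing with the unitary
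dilation of ratio $s$ gives an admissible isometry
$U_s:L^2(\Omega,S)\to L^2(M)$.

The operator $K$ is a classical pseudodifferential operator of order $-1$, whose
principal symbol is the inverse of that of $D$. Since $n\geq3$, its kernel
differs by $O(|x-y|^{2-n})$ from the fundamental solution of the principal part
of $D$ frozen at $x$. Hence, near the origin,
\[
K(x,y)=\omega^{-1}\Gamma(x-y)+O\big(|x|\,|x-y|^{1-n}+|x-y|^{2-n}\big).
\]
The kernel of $U_s^*A_sU_s$ is $s^{n-1}\beta(u)K(su,sv)\beta(v)$. It differs from
that of $\beta G\beta$ by $O(s|u-v|^{1-n})$ on $\Omega\times\Omega$. By Schur's
test,
\begin{equation}\label{conv:A}
U_s^*A_sU_s\longrightarrow\beta G\beta.
\end{equation}
As $A_s$ vanishes on the orthogonal complement of the range of $U_s$, we have
$1-A_s>0$ for small $s$, with a uniformly bounded inverse.

By ellipticity and the Sobolev inequality, $K$ is bounded from $L^{2n/(n+2)}$ to
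$L^2$. H\"older's inequality then gives
\begin{equation}\label{conv:Kb}
\|K\beta_s\|\leq C\|\beta_s\|_{L^n}=O(s^{1/2}).
\end{equation}

\emph{Step 2.} Let $\rho_u=\kappa+u\beta_s^2$ for $u\in[0,1]$. Since $1-uA_s>0$,
the operator $D-\rho_u$ is invertible, with
\begin{equation}\label{conv:res}
(D-\rho_u)^{-1}=K+uK\beta_s(1-uA_s)^{-1}\beta_sK.
\end{equation}
So $1$ is never an eigenvalue of $D_{\rho_u}$. The eigenvalues of $D_{\rho_u}$
are continuous in $u$ and its kernel has constant dimension. The number of
eigenvalues in $(0,1]$ is therefore independent of $u$. It is zero for $u=0$,
which proves the first assertion.

\emph{Step 3.} Define $F\psi=(\beta_s\psi,\sqrt\kappa\,\psi)$ and
$\mathcal R=F(D-\rho)^{-1}F^*$. This is a continuous family. Since $F^*F=\rho$,
the map $F\rho^{-1/2}$ is an admissible isometry. Since
$(D_\rho-1)^{-1}=\rho^{1/2}(D-\rho)^{-1}\rho^{1/2}$, this isometry gives the
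announced equivalence. By (\ref{conv:res}),
\[
\mathcal R=\begin{pmatrix}
(1-A_s)^{-1}-1&\sqrt\kappa\,(1-A_s)^{-1}\beta_sK\\[1mm]
\sqrt\kappa\,K\beta_s(1-A_s)^{-1}&
\kappa K+\kappa K\beta_s(1-A_s)^{-1}\beta_sK
\end{pmatrix}.
\]
Let $I\psi=(U_s\psi,0)$. By (\ref{conv:A}) and (\ref{conv:Kb}),
\[
\mathcal R-I(1-\beta G\beta)^{-1}I^*=(-U_sU_s^*)\oplus\kappa K+o(1),
\]
and the right-hand side has norm at most $1+o(1)$.
\end{proof}

\section{Prescription of the spectrum}\label{presc}
\subsection{Stability of multiplicities}
The next lemma is the form in which we use Colin de Verdi\`ere's version of
Arnol'd's transversality argument (\cite{cdv86}, \cite{cdv88}). For a finite set
$P$, let $\mathcal C$ be the compact convex set of admissible self-adjoint
operators $C$ on $S^P$ such that $\frac12\leq C\leq\frac52$.

\begin{lem}\label{presc:stab}
There is an absolute constant $\delta_0>0$ with the following property. Let
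$\iota$ be an admissible isometry from $S^P$ into a Hilbert space, and let
$(\mathcal T_C)_{C\in\mathcal C}$ be a continuous family of bounded admissible
self-adjoint operators on this space, with
$\|\mathcal T_C-\iota C\iota^*\|\leq\delta_0$. If $C_0\in\mathcal C$ satisfies
$1\leq C_0\leq2$, then for some $C\in\mathcal C$ the restriction of
$\mathcal T_C$ to its spectral subspace for $(\frac14,\infty)$ is equivalent to
$C_0$ through an admissible unitary map.
\end{lem}

\begin{proof}
Suppose that $\delta_0\leq\frac18$. The spectrum of $\mathcal T_C$ lies within
$\delta_0$ of $\{0\}\cup[\frac12,\frac52]$. The spectral projector $\Pi_C$ for
$(\frac14,\infty)$ is admissible, and it is given by an integral of the resolvent
over the circle with diameter $[\frac14,\frac{11}4]$. Hence it is continuous in
$C$, and $\Pi_C=\iota\iota^*+O(\delta_0)$. For small $\delta_0$,
\[
\iota_C=\Pi_C\,\iota\,(\iota^*\Pi_C\iota)^{-1/2}=\iota+O(\delta_0)
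\]
is an admissible isometry onto the range of $\Pi_C$. The map
$\Phi(C)=\iota_C^*\mathcal T_C\iota_C$ is continuous and equals $C+O(\delta_0)$,
all constants being absolute. Choose $\delta_0$ so that
$\|\Phi(C)-C\|\leq\frac12$. Then $C\mapsto C_0+C-\Phi(C)$ maps $\mathcal C$ to
itself. By Brouwer's theorem it has a fixed point, at which $\Phi(C)=C_0$.
\end{proof}

\subsection{The spectrum of a regular polygon}
Let $e_1,e_2\in\R^n$ be orthonormal. The operators $\qi=c(e_1)$, $\qj=c(e_2)$ and
$\qk=\qi\qj$ are skew-adjoint and satisfy the quaternion relations. Put
$z(\theta)=e_1\cos\theta+e_2\sin\theta$, so that
$c(z(\theta))=e^{\theta\qk}\qi=e^{\theta\qk/2}\,\qi\,e^{-\theta\qk/2}$.

For an even integer $m$, let $\theta_a=2\pi a/m$ and
$Y=\{z(\theta_a):a\in\Z/m\Z\}$. We call \emph{modes} the $m$ numbers
$\nu\in\Z+\frac12$ with $|\nu|<m/2$, and we set $\xi(\nu)=2\pi\nu/m$. Define
$W_\nu:S\to S^Y$ by
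\[
(W_\nu\zeta)_a=m^{-1/2}e^{\theta_a\qk/2}e^{-\nu\theta_a\qj}\zeta.
\]
This expression is $m$-periodic in $a$, because both exponentials change sign.
As $\nu$ runs over the modes, the $W_\nu$ are isometries whose ranges are
orthogonal and span $S^Y$. For $\nu\in\Z+\frac12$ and an integer $s\geq0$, let
\[
f_s(\nu)=\sum_{a=1}^{m-1}\frac{\sin\nu\theta_a}{(2\sin(\theta_a/2))^s},\qquad
f=f_{n-1}.
\]

\begin{lem}\label{presc:polygon}
We have $\Gamma_YW_\nu=f(\nu)W_\nu$. Moreover, there are $\xi_0\in(0,\pi/4)$ and
$c_0>0$, depending only on $n$, such that the following holds for large $m$. Let
$\nu_*$ be a mode that maximizes $f$, and call a mode \emph{inner} if
$\xi(\nu)\in[\xi_0,\pi-\xi_0]$. Then:
\begin{enumerate}
\item the modes $\nu_*$ and $\nu_*\pm1$ are inner;
\item $f(\nu_*)-f(\nu)\geq c_0m^{n-1}$ if $\nu$ is not inner;
\item $f(\nu_*)-f(\nu)\geq c_0$ if $\nu$ is inner and $|\nu-\nu_*|\geq2$.
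\end{enumerate}
\end{lem}

\begin{proof}
For $0<\theta-\theta'<2\pi$, the formula for $c(z(\theta))$ gives
\[
\Gamma(z(\theta)-z(\theta'))=-\Big(2\sin\frac{\theta-\theta'}2\Big)^{1-n}
e^{\theta\qk/2}\,\qj\,e^{-\theta'\qk/2}.
\]
It follows that
\[
\Gamma_YW_\nu=W_\nu\,(-\qj)\sum_{a=1}^{m-1}
\frac{\cos\nu\theta_a+\qj\sin\nu\theta_a}{(2\sin(\theta_a/2))^{n-1}}.
\]
Replacing $a$ by $m-a$ changes the sign of $\cos\nu\theta_a$ and preserves
$\sin\nu\theta_a$. Thus $\Gamma_YW_\nu=f(\nu)W_\nu$.

Let $s\geq2$. For $1\leq a\leq m/2$, the quotient $(2\pi/m)/(2\sin(\theta_a/2))$
is at most $\pi/(2a)$, and it tends to $1/a$ as $m\to\infty$. The same symmetry
and dominated convergence give, uniformly in $\nu$,
\begin{equation}\label{presc:clausen}
\Big(\frac{2\pi}m\Big)^sf_s(\nu)=2F_s(\xi(\nu))+o(1),
\end{equation}
where
\[
F_s(\xi)=\sum_{a\geq1}\frac{\sin a\xi}{a^s}
=\frac1{(s-1)!}\int_0^\infty\frac{t^{s-1}\sin\xi}{2\cosh t-2\cos\xi}\,dt.
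\]
The function $F_s$ is continuous and has the sign of $\sin\xi$. Since
$n-1\geq2$, we can choose $\xi_0$ so that the maximum of $F_{n-1}$ on
$[-\pi,\pi]$ is attained only in $(2\xi_0,\pi-2\xi_0)$. The first two assertions
then follow from (\ref{presc:clausen}).

For the third, we use the exact identity
\[
f(\nu+1)-2f(\nu)+f(\nu-1)=-f_{n-3}(\nu).
\]
We claim that $f_{n-3}$ is bounded below on inner modes by a positive constant,
for large $m$. For $n\geq5$ this follows from (\ref{presc:clausen}). For $n=3$,
summing a geometric progression gives $f_0(\nu)=\cot(\xi(\nu)/2)$. For $n=4$, we
have $f_1(\frac12)=\frac{m-1}2$, and for positive modes
\[
f_1(\nu+1)-f_1(\nu)=\sum_{a=1}^{m-1}\cos\big((\nu+\tfrac12)\theta_a\big)=-1,
\]
so that $f_1(\nu)=m/2-\nu$. This proves the claim. The second differences of $f$
at inner modes are thus at most $-c_0$, after decreasing $c_0$ if necessary.
Since $f(\nu_*\pm1)\leq f(\nu_*)$, the third assertion follows.
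\end{proof}

\begin{remark}
The assumption $n\geq3$ is essential here. For $n=2$ we would have
$f(\nu)=m/2-\nu$ on positive modes, and the maximum would be attained at the
slowest mode $\nu=\frac12$.
\end{remark}

\subsection{Coupling two points through a polygon}
Let $X,Y\subset\R^n$ be disjoint finite sets, and let $d\in\R^Y$ satisfy
$d-\Gamma_Y>0$. We set
\begin{equation}
Z_X(Y,d)=\Gamma_{XY}(d-\Gamma_Y)^{-1}\Gamma_{YX}.
\end{equation}
For $d'\in\R^X$, the Schur complement of $(d'\oplus d)-\Gamma_{X\cup Y}$ on
$S^X$ is then $d'-\Gamma_X-Z_X(Y,d)$.

For $x\in X$, let $\pi_x:S^X\to S$ be the coordinate map and let
$\Pi_x=\pi_x^*\pi_x$. For $w\in\mathcal A$ and $x,y\in X$, possibly equal, let
\[
E_{xy}(w)=\pi_x^*w\,\pi_y+\pi_y^*w^*\pi_x.
\]

\begin{theo}\label{presc:coupling}
Let $X\subset\R^n$ be finite, let $x,y\in X$ be distinct, and fix a sign $\pm$.
Let $\tau:T\to(0,\infty)$ be continuous and let $\delta'>0$. There are a regular
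polygon whose vertex set $Y$ is disjoint from $X$ and a continuous function
$d:T\to\R$ such that $d-\Gamma_Y>0$ and
\[
\big\|Z_X(Y,d)-\tau\big(\Pi_x+\Pi_y\pm E_{xy}(1)\big)\big\|\leq\delta'.
\]
\end{theo}

\begin{proof}
We first choose a circle that passes close to $x$ and $y$. We then estimate the
field of each mode at the points of $X$, and finally we tune $d$.

\emph{Step 1.} Fix a half-plane bounded by the line through $x$ and $y$. For
$\varphi\in(0,\pi)$, let $o_\varphi$ be the point of this half-plane which is
equidistant from $x$ and $y$ and from which the segment $[x,y]$ is seen under the
angle $\varphi$. Two of the circles with centre $o_\varphi$ through $x$ and $y$
have no other common point, so only finitely many of them contain a third point
of $X$. Given a small $\varphi_0>0$, choose a compact interval
$\mathcal I\subset(0,\varphi_0]$ of positive length that avoids the corresponding
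values of $\varphi$.

For $\varphi\in\mathcal I$ and $r\in[\frac12,1]$, take $o_\varphi$ as the origin,
and choose $e_1$, $e_2$ and the unit of length so that
\[
x=r\,z(0),\qquad y=r\,z(\varphi).
\]
Changing the unit of length multiplies $\Gamma$, $d$ and $Z_X$ by a common
factor, which is bounded above and below for these values of $\varphi$ and $r$.
We multiply $\tau$ by the same factor and work in the new coordinates.

For $p\in\R^n$, with projection $p'$ on the plane of $e_1,e_2$, let
$q(p)\in[0,1]$ be the root of $|p'|(1+q^2)=q(1+|p|^2)$. The function $q$ is
continuous, it equals $1$ only on the circle $z(\R)$, and $q(x)=q(y)=r$. For
$r=1$, the other points of $X$ are not on this circle. By compactness, we can fix
$r<1$ and $q_1<r$ such that
\[
q(p)<q_1\qquad\text{for all }p\in X\setminus\{x,y\}\text{ and }
\varphi\in\mathcal I.
\]
We take for $Y$ the polygon of Lemma~\ref{presc:polygon}. From now on
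$m\to\infty$, and the estimates are uniform in $\varphi\in\mathcal I$.

\emph{Step 2.} Let $V_\nu=\Gamma_{XY}W_\nu:S\to S^X$. For $p\in X$ and
$\nu\in\Z+\frac12$, put
\[
v_\nu(p)=\frac1{2\pi}\int_{-\pi}^{\pi}\Gamma(p-z(\theta))\,
e^{\theta\qk/2}e^{-\nu\theta\qj}\,d\theta.
\]
These are the Fourier coefficients of the antiperiodic function
$\Gamma(p-z(\theta))e^{\theta\qk/2}$. Sampling its Fourier series at the
$\theta_a$ gives
\[
m^{-1/2}\pi_pV_\nu=\sum_{k\in\Z}v_{\nu+km}(p).
\]
The holomorphic extension of $\theta\mapsto|p-z(\theta)|^2$ has positive real
part for $|\mathrm{Im}\,\theta|<-\log q(p)$. Hence $v_\nu(p)=O(q^{|\nu|})$ for
every $q\in(q(p),1)$.

An inner mode satisfies $\nu\geq\xi_0m/2\pi$ and $m-\nu\geq b\nu$, where
$b=(\pi+\xi_0)/(\pi-\xi_0)>1$. Choose $q_2\in(r,1)$ with $q_2^b<r$. Using
$q_1$ at the points other than $x,y$, and $q_2$ at $x$ and $y$, we obtain,
uniformly over inner modes,
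\begin{equation}\label{presc:field}
m^{-1/2}V_\nu=\pi_x^*v_\nu(x)+\pi_y^*v_\nu(y)+o(r^\nu),\qquad
m^{-1/2}V_\nu=O(q_2^\nu).
\end{equation}

We also need a lower bound at $x$. Write
\[
h(\theta)=|x-z(\theta)|^{-n}
=(1-re^{i\theta})^{-n/2}(1-re^{-i\theta})^{-n/2}
=\sum_{k\in\Z}h_ke^{ik\theta}.
\]
All Taylor coefficients of $(1-u)^{-n/2}$ are at least~$1$, so
$h_k\geq r^{|k|}$. Moreover,
\[
\Gamma(x-z(\theta))e^{\theta\qk/2}
=h(\theta)\Big((1-r)\cos\frac\theta2\ \qi+(1+r)\sin\frac\theta2\ \qj\Big).
\]
Since $h$ is even, this gives
\[
v_\nu(x)=\frac{1+r}2\big(h_{\nu-\frac12}-h_{\nu+\frac12}\big)
+\frac{1-r}2\big(h_{\nu-\frac12}+h_{\nu+\frac12}\big)\,\qi.
\]
For $\nu>0$, it follows that $v_\nu(x)v_\nu(x)^*$ is a scalar $\alpha_\nu^2$,
with
\begin{equation}\label{presc:lower}
\alpha_\nu\geq\frac{1-r}2\,r^{\nu-\frac12}.
\end{equation}
Finally, the change of variable $\theta\mapsto\theta+\varphi$ gives
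\begin{equation}\label{presc:rot}
v_\nu(y)=e^{\varphi\qk/2}\,v_\nu(x)\,e^{-\nu\varphi\qj}.
\end{equation}

\emph{Step 3.} The mode $\nu_*$ does not depend on $\varphi$, and it tends to
infinity with $m$. For large $m$ we can therefore choose $\varphi\in\mathcal I$
such that $e^{-\nu_*\varphi\qj}=\pm1$, with the prescribed sign. If
$|\nu-\nu_*|\leq1$, then (\ref{presc:rot}) gives
$\|v_\nu(y)\mp v_\nu(x)\|\leq\frac32\varphi_0\alpha_\nu$. Together with
(\ref{presc:field}) and (\ref{presc:lower}), this shows that for these three
modes
\begin{equation}\label{presc:central}
V_\nu V_\nu^*=m\alpha_\nu^2\big(\Pi_x+\Pi_y\pm E_{xy}(1)+O(\varphi_0)+o(1)\big),
\end{equation}
with an absolute constant in $O(\varphi_0)$.

Let $d(t)>f(\nu_*)$ be the solution of
\[
\sum_{|\nu-\nu_*|\leq1}\frac{m\alpha_\nu^2}{d(t)-f(\nu)}=\tau(t).
\]
As a function of $d\in(f(\nu_*),\infty)$, the left-hand side decreases strictly
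from $+\infty$ to $0$. So $d(t)$ is well defined and continuous, and
$d-\Gamma_Y>0$. We have
\[
Z_X(Y,d)=\sum_\nu\frac{V_\nu V_\nu^*}{d-f(\nu)},
\]
and we split this sum according to Lemma~\ref{presc:polygon}. The modes that are
not inner contribute at most
\[
\frac{\|\Gamma_{XY}\|^2}{c_0m^{n-1}}=O(m^{2-n}).
\]
The inner modes with $|\nu-\nu_*|\geq2$ contribute $O(m^2q_2^{\xi_0m/\pi})$, by
(\ref{presc:field}). Both quantities tend to~$0$. By (\ref{presc:central}),
\[
Z_X(Y,d)=\tau\big(\Pi_x+\Pi_y\pm E_{xy}(1)+O(\varphi_0)\big)+o(1).
\]
This estimate keeps its form when we return to the original unit of length. It
suffices to choose first $\varphi_0$ small, and then $m$ large.
\end{proof}

\subsection{The inverse problem for finite sets of points}
By a \emph{coupling} we mean a continuous family, indexed by $T$, of self-adjoint
operators on $S^{X_0}$, where $X_0\subset\R^n$ is finite. We extend it by zero to
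every larger finite set.

\begin{definition}
A coupling $E$ is \emph{realizable} if, for every finite $X\supset X_0$, it is a
uniform limit of families $Z_X(Y,d)-\sigma$. Here $Y$ is finite and disjoint from
$X$, the maps $d:T\to\R^Y$ and $\sigma:T\to\R^X$ are continuous, and
$d-\Gamma_Y>0$.
\end{definition}

The next lemma allows us to use realizable couplings to attach further points.

\begin{lem}\label{presc:elim}
Let $X$ and $X'$ be disjoint finite sets, let $F$ be a realizable coupling on
$X\cup X'$, and let $d':T\to\R^{X'}$ be continuous with
$d'-\Gamma_{X'}-F_{X'X'}>0$. Then
\begin{equation}\label{presc:schur}
F_{XX}+(\Gamma_{XX'}+F_{XX'})(d'-\Gamma_{X'}-F_{X'X'})^{-1}
(\Gamma_{X'X}+F_{X'X})
\end{equation}
is a uniform limit of families $Z_X(Y,d)-\sigma$ as in the definition.
\end{lem}

\begin{proof}
Choose $Y''$, $d''$ and $\sigma$ such that
$\tilde F=Z_{X\cup X'}(Y'',d'')-\sigma$ is close to $F$. Let $Y=X'\cup Y''$ and
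$d=(d'+\sigma|_{X'})\oplus d''$. Eliminating $Y''$ from
$(0\oplus d)-\Gamma_{X\cup Y}$ leaves
\[
\big((-\sigma|_X)\oplus d'\big)-\Gamma_{X\cup X'}-\tilde F.
\]
The block of this operator on $X'$ is positive if $\tilde F$ is close enough to
$F$, and then $d-\Gamma_Y>0$. Eliminating $X'$ shows that $Z_X(Y,d)-\sigma|_X$ is
the expression (\ref{presc:schur}) with $\tilde F$ in place of $F$.
\end{proof}

\begin{lem}\label{presc:all}
Every admissible coupling is realizable.
\end{lem}

\begin{proof}
We first check that a sum of two realizable couplings $E$ and $F$ is realizable.
Given $X$, choose $X'$ and $d'$ so that $Z_X(X',d')$ is close to $E$ up to a real
diagonal family. Apply Lemma~\ref{presc:elim} to $F$ extended by zero. The
expression (\ref{presc:schur}) is $F+Z_X(X',d')$, as required.

Call \emph{word} a product, possibly empty, of operators $c(v)$ with $|v|=1$.
Words are unitary and span $\mathcal A$ over $\R$. It is therefore enough to
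realize $\tau E_{xy}(w)$, for every word $w$ and every continuous
$\tau:T\to\R$. We first take $x\neq y$ and argue by induction on the length of
$w$. Let $X$ be any finite set containing $x$ and $y$.

\emph{Step 1: $w=1$.} Write $\tau$ as a difference of two positive continuous
functions, and apply Theorem~\ref{presc:coupling} once with each sign. The terms
in $\Pi_x+\Pi_y$ are real diagonal families.

\emph{Step 2: $w=c(v)$.} Let $X'=\{p,p+v\}$, with $p$ far from $X$. Then
$\Gamma_{X'}=E_{p,p+v}(c(v))$. For a large constant $\Lambda$, apply
Lemma~\ref{presc:elim} with
\[
F=\Lambda\big(\tau E_{xp}(1)+E_{y,p+v}(1)\big),\qquad d'=\Lambda.
\]
We have $F_{XX'}=\Lambda Q$, where $Q=\tau\pi_x^*\pi_p+\pi_y^*\pi_{p+v}$. Since
\[
(\Lambda-\Gamma_{X'})^{-1}=\Lambda^{-1}+\Lambda^{-2}\Gamma_{X'}+O(\Lambda^{-3}),
\]
the expression (\ref{presc:schur}) equals
\[
\Lambda QQ^*+Q\Gamma_{X'}Q^*+Q\Gamma_{X'X}+\Gamma_{XX'}Q^*+O(\Lambda^{-1}).
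\]
The first term is the real diagonal family $\Lambda(\tau^2\Pi_x+\Pi_y)$. The
second is $\tau E_{xy}(c(v))$. The remaining terms are as small as we wish if
$|p|$, and then $\Lambda$, are large enough.

\emph{Step 3: $w=w_1w_2$, with $w_1$ and $w_2$ shorter than $w$.} Let $X'=\{p\}$
with $p\notin X$, and apply Lemma~\ref{presc:elim} with
\[
F=\Lambda\big(\tau E_{xp}(w_1)+E_{py}(w_2)\big),\qquad d'=\Lambda^2.
\]
As $\Lambda\to\infty$, the expression (\ref{presc:schur}) tends to $QQ^*$, where
$Q=\tau\pi_x^*w_1+\pi_y^*w_2^*$. Since words are unitary,
\[
QQ^*=\tau^2\Pi_x+\Pi_y+\tau E_{xy}(w_1w_2).
\]
This completes the induction.

The computation of Step~3 is also valid for $x=y$, and it uses only couplings
between distinct points. With $w_1=w$ and $w_2=1$, it realizes $\tau E_{xx}(w)$.
\end{proof}

\begin{theo}\label{presc:discrete}
Let $P\subset\R^n$ be finite, and let $B_0$ be a continuous family of positive
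definite admissible operators on $S^P$. For every $\delta'>0$ there are a finite
set $X\supset P$ and a continuous map $d:T\to\R^X$ such that $d-\Gamma_X>0$ and
the Schur complement $B$ of $d-\Gamma_X$ on $S^P$ satisfies
$\|B-B_0\|\leq\delta'$.
\end{theo}

\begin{proof}
By Lemma~\ref{presc:all}, the coupling $-B_0-\Gamma_P$ is a uniform limit of
families $Z_P(Y,d')-\sigma$. Let $X=P\cup Y$ and $d=\sigma\oplus d'$. The Schur
complement $\sigma-\Gamma_P-Z_P(Y,d')$ is then as close to $B_0$ as we wish. In
particular it can be made positive, and then $d-\Gamma_X>0$.
\end{proof}

\subsection{Application to the prescription of the spectrum}
\begin{proof}[Proof of Theorem~\ref{intro:th}]
Choose a finite set $P\subset\R^n$ with $l|P|\geq N+1$, and take as parameter
space the set $T=\mathcal C$ of Lemma~\ref{presc:stab}. Apply
Theorem~\ref{presc:discrete} to the family $B_0(C)=C^{-1}$. We obtain $X$ and $d$
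such that $d-\Gamma_X>0$ and $\|B(C)^{-1}-C\|\leq\delta_0/4$.
Theorem~\ref{conv:points} then provides $\eps\in(0,\delta_0/4]$, a family of
profiles $\beta_C$ with $1-\beta_CG\beta_C>0$, and an admissible isometry $\iota$
such that
\[
\big\|\eps(1-\beta_CG\beta_C)^{-1}-\iota C\iota^*\big\|\leq\delta_0/2.
\]
These choices depend only on $n$ and $N$. We define $\delta$ by
\[
1+\delta=\frac{1+\eps}{1+\eps/2}.
\]

Now let $(M,g)$ and the numbers $a_k^\pm$ be given. Since we may rescale the
final metric, we can assume that $\min(a_1^+,a_1^-)=1+\eps/2$. Then all the
$a_k^\pm$ are less than $1+\eps$, and the numbers $\eps/(a_k^\pm-1)$ lie in
$(1,2]$. By Section~\ref{dirac:alg}, there is $C_0\in\mathcal C$ whose
eigenvalues are the $\eps/(a_k^+-1)$, followed by $l|P|-N$ copies of~$1$. If
$n\equiv3\pmod4$, we impose this list on the first summand, and the list formed
in the same way from the $a_k^-$ on the second.

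Choose a ball $\Omega$ that contains the supports of the profiles and of the
values of $\iota$. Apply Theorem~\ref{conv:manifold} at a point of the given open
set, with $s$ so small that the functions $\rho_C$ defined by (\ref{conv:rho})
are constant outside this set. The resulting operators satisfy
\[
\big\|\eps\mathcal R_C-(I\iota)C(I\iota)^*\big\|\leq2\eps+\delta_0/2\leq\delta_0.
\]
By Lemma~\ref{presc:stab}, there is $C\in\mathcal C$ such that the eigenvalues of
$\eps\mathcal R_C$ in $(\frac14,\infty)$ are those of $C_0$, with the same
multiplicities on each summand.

These eigenvalues are the numbers $\eps/(\lambda-1)$, where $\lambda$ runs over
the eigenvalues of $D_{\rho_C}$ in $(1,1+4\eps)$. Moreover, $D_{\rho_C}$ has no
eigenvalue in $(0,1]$. The metric $\tilde g=\rho_C^2g$ therefore satisfies
$\lambda_k^\pm(\tilde g)=a_k^\pm$ for $k\leq N$, and
$\lambda_{N+1}^\pm(\tilde g)=1+\eps$.
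\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
Let $N=m_1+\cdots+m_k$ and choose $k$ increasing numbers in $[1,1+\delta(n,N))$.
Repeat the $j$-th one $m_j$ times, and apply Theorem~\ref{intro:th} with this
list as both $a^+$ and $a^-$.
\end{proof}

\end{document}
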